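# Superoptimal solutions of the four block problem. Generic uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peller and Treil proved that the four block problem has a unique superoptimal solution if the essential norm of the four block operator lies below all nonzero superoptimal singular values. We replace the essential norm by a nonincreasing sequence of thresholds, one for each level. For Nehari's problem and the two block problem the new condition holds on an open dense subset of $L^\infty$, while the old one can fail on a whole ball. There is a corresponding generic result for four blocks. Under the new condition the solution inherits the Hölder smoothness of the data, which answers a question of Peller and Treil. When the condition fails only at the last level, we give a necessary and sufficient condition for uniqueness.

## 1. Introduction

The distance from a bounded function $\varphi$ on the unit circle $\mathbb T$ to $H^\infty$ was computed by Nehari [Ne]. It is the norm of the Hankel operator $H_\varphi:H^2\to H^2_-$, $H_\varphi f=\mathbb P_-\varphi f$. A continuous function has only one nearest point in $H^\infty$ [Kh], and that point is as smooth as $\varphi$ in the Hölder scale [CJ], [PKh]. Adamyan, Arov and Krein [AAK1-2] extended uniqueness to all $\varphi$ with $\|H_\varphi\|_{\rm e}<\|H_\varphi\|$, where $\|\cdot\|_{\rm e}$ is the distance to the compact operators. They also characterized the remaining cases of uniqueness.

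For matrix functions the norm of the error does not single out one approximant. Young [Y] therefore proposed to minimize its singular values $s_0\ge s_1\ge\cdots$ one after another. For symbols in $H^\infty+C$ this leads to a unique answer, as was shown by Peller and Young [PY] and then, by a method of weights, by Treil [T].

The same question can be asked for the *four block problem*. Let
$$
\Phi=\begin{pmatrix}\Phi_{11}&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix} \tag{1.1}
$$
be a bounded $m\times n$ function with $\Phi_{ij}$ of size $m_i\times n_j$, and put $d=\min\{m_1,n_1\}\ge1$. To each $Q\in H^\infty(M_{m_1,n_1})$ corresponds the error function $E=\Phi-\operatorname{diag}(Q,0)$. Let $\Omega_{-1}$ be the set of all error functions. For $0\le j\le d-1$, as long as $\Omega_{j-1}$ is nonempty, put
$$
t_j=\inf_{E\in\Omega_{j-1}}\ \operatorname*{ess\,sup}_{\zeta\in\mathbb T}s_j(E(\zeta)),
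$$
and let $\Omega_j$ be the set where this infimum is attained. The $t_j$ are the *superoptimal singular values*, and $Q$ is a *superoptimal solution* if $E\in\Omega_{d-1}$. Nehari's problem is the case $m_2=n_2=0$, and the *two block problem* is the case $m_2n_2=0$.

Let $\mathbb P^+$ and $\mathbb P^-$ be the orthogonal projections onto
$$
\mathcal H=H^2(\mathbb C^{n_1})\oplus L^2(\mathbb C^{n_2}),\qquad \mathcal H_-=H^2_-(\mathbb C^{m_1})\oplus L^2(\mathbb C^{m_2}).
$$
The *four block operator* $\Gamma:\mathcal H\to\mathcal H_-$ is given by $\Gamma f=\mathbb P^-\Phi f$. Its symbols are exactly the error functions, and $t_0=\|\Gamma\|$. The main theorem of Peller and Treil [PT1] states that if
$$
\|\Gamma\|_{\rm e}<t_j\quad\text{for every nonzero }t_j, \tag{1.2}
$$
then the superoptimal solution is unique and the error has constant singular values $s_0,\dots,s_{d-1}$.

Later work on noncompact Hankel operators has taken (1.2) as its standing assumption; see [AP], [PT2] and [P, Ch. 14]. One result of [PT2] dispenses with it. In Nehari's problem an error function $E$ is the only superoptimal one if, for each $\sigma>0$, its Schmidt vectors with singular values at least $\sigma$ span the same subspaces as finitely many functions in the kernel of the Toeplitz operator with symbol $E$. This tests a given error function, but does not say for which $\Phi$ such an error exists.

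In this paper we prove uniqueness under a weaker condition than (1.2), and we show that the weaker condition is typical. In particular, *every matrix function outside a closed nowhere dense subset of $L^\infty$ has a unique superoptimal approximation*. This cannot be obtained from (1.2), since the functions satisfying (1.2) are not dense.

The results are stated in Section 2. In Section 3 we prove uniqueness. The method is that of Treil [T] (see also [PT2, §5]), adapted to four blocks and to thresholds that depend on the level.

Sections 4 and 5 contain the principal new argument, which proves that the condition is generic.

In Section 6 we prove that smoothness is inherited. This was known for Nehari's problem [PY] and was left open for four blocks in [PT1].

Section 7 treats the case when the condition fails at the last level only. The examples of Section 8 show the limits of the results.

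Throughout, $x=x_1\oplus x_2$ is the splitting of a vector according to (1.1). We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ or operator norm. The fixed row and column of $\Phi$ are
$$
\Phi_{\rm r}=\begin{pmatrix}\Phi_{21}&\Phi_{22}\end{pmatrix},\qquad \Phi_{\rm c}=\begin{pmatrix}\Phi_{12}\\ \Phi_{22}\end{pmatrix},
$$
and an empty matrix has norm zero. Pointwise statements about measurable functions hold almost everywhere.

## 2. The main results

We begin by defining the thresholds. A *weight* is a bounded function $\mathcal W$ whose values are nonnegative $n\times n$ matrices. It is *admissible* if $\|\Gamma f\|^2\le(\mathcal Wf,f)$ for all $f\in\mathcal H$.

The following procedure starts from $L_0(\zeta)=\{0\}$ and $A_0=0$. At step $k$ we are given subspaces $L_k(\zeta)\subset\mathbb C^n$ of dimension $r_k<d$, the orthogonal projections $\Pi_k(\zeta)$ onto them, and a weight $A_k$. For $s\ge0$ put
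$$
\mathcal W_k(s)=A_k+s^2(I-\Pi_k),\qquad T_k(s)=\mathbb P^+\mathcal W_k(s)|\mathcal H-\Gamma^*\Gamma ,
$$
and define
$$
\sigma_k=\min\{s:\ T_k(s)\ge0\},\qquad e_k=\inf\{s:\ T_k(s)+K\ge0\text{ for some compact }K\}.
$$
We write $\mathcal W_k=\mathcal W_k(\sigma_k)$ and $T_k=T_k(\sigma_k)$. The step is called *regular* if $e_k<\sigma_k$. In that case we put
$$
\mathcal E_k=\operatorname{Ker}T_k,\qquad L_{k+1}(\zeta)=\{f(\zeta):f\in\mathcal E_k\},\qquad A_{k+1}=A_k+\sigma_k^2(\Pi_{k+1}-\Pi_k).
$$
We shall see that $\mathcal E_k$ is finite-dimensional and that $L_{k+1}(\zeta)$ has constant dimension $r_{k+1}$, with $r_k<r_{k+1}\le d$. If $r_{k+1}<d$, we go on to the next step.

The procedure thus ends with $r_{k+1}=d$, with $\sigma_k=0$, or with $e_k=\sigma_k>0$. In the first two cases we call $\Phi$ *regular*. In the third we say that the procedure *breaks down* at step $k$.

**Theorem 2.1.** *For every bounded $\Phi$ we have $\sigma_k=t_{r_k}$ and $\|\Gamma\|_{\rm e}=e_0\ge e_1\ge\cdots$. If $\Phi$ is regular, that is, if $e_k<\sigma_k$ for every nonzero $\sigma_k$, then the four block problem has exactly one superoptimal solution. Its error satisfies $s_j(E(\zeta))=t_j$ almost everywhere for $0\le j\le d-1$.*

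Hence (1.2) implies regularity, and Theorem 2.1 contains the theorem of [PT1]. The next theorem shows how much larger the new class is.

**Theorem 2.2.** *Fix bounded functions $\Phi_{12},\Phi_{21},\Phi_{22}$ and put*
$$
\nu=\min\{\|\Phi_{\rm r}\|_\infty,\|\Phi_{\rm c}\|_\infty\}.
$$
*There is an open dense set $\mathcal G\subset L^\infty(M_{m_1,n_1})$ with the following property. If $\Phi_{11}\in\mathcal G$ and no superoptimal singular value lies in $(0,\nu]$, then $\Phi$ or $\Phi^t$ is regular. In particular, the superoptimal solution exists and is unique, and $s_j(E(\zeta))=t_j$ almost everywhere for $0\le j\le d-1$.*

One always has $\|\Gamma\|_{\rm e}\ge\max\{\|\Phi_{\rm r}\|_\infty,\|\Phi_{\rm c}\|_\infty\}$ (see [PT1, §3]). So for generic $\Phi_{11}$ the essential norm in (1.2) can be replaced by a number which is no larger and does not depend on $\Phi_{11}$. When $\nu=0$, no condition on the $t_j$ is left.

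**Corollary 2.3.** *In Nehari's problem, and in the two block problem with any prescribed second block, the superoptimal solution exists and is unique for all $\Phi_{11}$ in an open dense subset of $L^\infty$.*

By contrast, Example 8.1 exhibits a ball in $L^\infty(M_{2,2})$ in which no function satisfies (1.2).

Let $\Lambda_\alpha$, $\alpha>0$, denote the Hölder–Zygmund class.

**Theorem 2.4.** *If $\Phi\in\Lambda_\alpha$ is regular, in particular if it satisfies (1.2), then the superoptimal solution belongs to $\Lambda_\alpha$.*

Finally, suppose that the procedure breaks down at step $k$. For $x\in\mathbb C^{n_1}$ and $y\in\mathbb C^{m_1}$ put
$$
\delta(x)=\inf\{(T_kf,f):\ f\in\mathcal H,\ f_1(0)=x\},
$$
$$
\delta_*(y)=\inf\{\|g\|^2-((\mathbb P^+\mathcal W_k|\mathcal H)^{-1}\Gamma^*g,\Gamma^*g):\ g\in\mathcal H_-,\ \hat g_1(-1)=y\}.
$$

**Theorem 2.5.** *Suppose that the procedure breaks down at step $k$ and that $t_j=\sigma_k$ for $r_k\le j\le d-1$. Then superoptimal solutions exist. There is only one if and only if $\delta\equiv0$ or $\delta_*\equiv0$.*

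The assumption on the $t_j$ is automatic when $r_k=d-1$. Theorems 2.1 and 2.5 together decide the question of uniqueness whenever $\|\Gamma\|_{\rm e}\le t_{d-1}$ or $\|\Gamma\|_{\rm e}<t_{d-2}$. For $d=2$ this covers every $\Phi$ with $\|\Gamma\|_{\rm e}<\|\Gamma\|$.

## 3. Admissible weights and uniqueness

In this section we analyze one step of the procedure and prove Theorem 2.1. Denote by $\mathcal S(\mathcal W)$ the set of symbols $E$ of $\Gamma$ with $E^*E\le\mathcal W$. We use the weighted form of Nehari's theorem.

**Theorem 3.1** ([PT1, Theorem 8.1]; see also [TV]). *A weight $\mathcal W$ is admissible if and only if $\mathcal S(\mathcal W)\ne\varnothing$.*

Let $E\in\mathcal S(\mathcal W_k)$ and $D=\mathcal W_k-E^*E$. Then
$$
(T_kf,f)=\|D^{1/2}f\|^2+\|\mathbb P_+(Ef)_1\|^2,\qquad f\in\mathcal H. \tag{3.1}
$$
Consequently,
$$
T_kf=0\iff E^*Ef=\mathcal W_kf\ \text{ and }\ Ef=\Gamma f. \tag{3.2}
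$$

For $k\ge1$ the definitions give $\mathcal W_k(\sigma_{k-1})=\mathcal W_{k-1}$, so $\sigma_k\le\sigma_{k-1}$. If $f\in\mathcal E_{k-1}$, then $\Pi_kf=f$, and so $T_kf=T_{k-1}f=0$. Thus the spaces $\mathcal E_k$ increase, as do the $L_k$. It follows that $A_k=\sum_{j<k}\sigma_j^2(\Pi_{j+1}-\Pi_j)$ and $\mathcal W_k\ge\sigma_k^2I$.

**Lemma 3.2.** *Let $\sigma_k>0$. Step $k$ is regular if and only if $T_k$ is Fredholm.*

**Proof.** If $T_k$ is Fredholm, then $T_k+K\ge cI$ for some compact $K$ and some $c\in(0,\sigma_k^2)$. Hence $T_k(s)+K\ge0$ for $s^2=\sigma_k^2-c$.

The converse is clear for $k=0$. Let $k\ge1$ and suppose that $T_k(s)+K\ge0$ with $s<\sigma_k$. Since $T_k(s)$ is affine in $s^2$, we have $T_k=(1-\lambda)T_k(s)+\lambda T_{k-1}$ with $0<\lambda\le1$. By induction $T_{k-1}$ is nonnegative and Fredholm. Hence $T_k$ is Fredholm. ∎

**Lemma 3.3.** *Suppose that step $k$ is regular and $E\in\mathcal S(\mathcal W_k)$. Then there is $c>0$ such that*
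$$
\mathcal W_k-\Phi_{\rm r}^*\Phi_{\rm r}\ge cI,\qquad (\mathcal W_k)_{22}-\Phi_{\rm c}^*\Phi_{\rm c}\ge cI, \tag{3.3}
$$
$$
|x_1|^2\ge c|x|^2,\qquad |(E(\zeta)x)_1|^2\ge c|x|^2,\qquad x\in L_{k+1}(\zeta). \tag{3.4}
$$
*The dimension $r_{k+1}$ is constant, $r_k<r_{k+1}\le d$, and $\mathcal W_{k+1}(s)$ is admissible for some $s<\sigma_k$.*

**Proof.** By Lemma 3.2, $\mathcal E_k$ is finite-dimensional, and for some $c\in(0,\sigma_k^2)$
$$
(T_kf,f)\ge c\operatorname{dist}(f,\mathcal E_k)^2\ge c\|(I-\Pi_{k+1})f\|^2. \tag{3.5}
$$
Thus $\mathcal W_{k+1}(s)$ is admissible for $s^2=\sigma_k^2-c$. The minimality of $\sigma_k$ now shows that $\Pi_{k+1}\ne\Pi_k$.

Apply (3.1) and (3.5) to the weakly null sequences $\mathbb P^+z^Nh$, where $h\in L^2(\mathbb C^n)$, and $\bar z^N(0\oplus\xi)$, where $\xi\in L^2(\mathbb C^{n_2})$. Letting $N\to\infty$, we obtain
$$
\|D^{1/2}h\|^2+\|(Eh)_1\|^2\ge c\|h\|^2,\qquad \|D^{1/2}(0\oplus\xi)\|^2\ge c\|\xi\|^2 .
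$$
Since $h$ and $\xi$ are arbitrary, these inequalities hold pointwise, which is (3.3).

If $x\in L_{k+1}(\zeta)$, then $Dx=0$ by (3.2). Hence $|(Ex)_1|^2\ge c|x|^2$ and
$$
c|x_2|^2\le|D^{1/2}(0\oplus x_2)|^2=|D^{1/2}(x_1\oplus0)|^2\le\sigma_0^2|x_1|^2 .
$$
This proves (3.4), with a smaller $c$.

By (3.4), $\dim L_{k+1}(\zeta)\le d$, and this dimension is the rank of the matrix formed by the first components of a basis of $\mathcal E_k$. That matrix has entries in $H^2$, so its rank is constant almost everywhere. ∎

**Proof of Theorem 2.1.** Clearly $e_0=\|\Gamma\|_{\rm e}$. For $s\le\sigma_k$ we have $\mathcal W_{k+1}(s)\ge\mathcal W_k(s)$, and so $e_{k+1}\le e_k$.

We prove by induction that
$$
t_{r_k}=\sigma_k,\qquad \Omega_{r_k}=\mathcal S(\mathcal W_k). \tag{3.6}
$$
For $k=0$ this is Theorem 3.1. Suppose that (3.6) holds and that step $k$ is regular, and let $E\in\mathcal S(\mathcal W_k)$. By (3.2), $E^*E$ coincides with $\mathcal W_k$ on $L_{k+1}$, and this subspace is invariant under $\mathcal W_k$. Therefore
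$$
E^*E=A_{k+1}+B,\qquad 0\le B\le\sigma_k^2(I-\Pi_{k+1}). \tag{3.7}
$$
Thus $s_j(E(\zeta))=\sigma_k$ and $\Omega_j=\mathcal S(\mathcal W_k)$ for $r_k\le j<r_{k+1}$.

If $r_{k+1}<d$, the next singular value of $E(\zeta)$ is $\|B(\zeta)\|^{1/2}$. For $s\le\sigma_k$, the elements of $\mathcal S(\mathcal W_k)$ with $B\le s^2I$ are exactly the elements of $\mathcal S(\mathcal W_{k+1}(s))$. So Theorem 3.1 gives (3.6) for $k+1$.

Now let $\Phi$ be regular. If the procedure ends with $\sigma_k=0$, then every $E\in\mathcal S(\mathcal W_k)$ vanishes on $L_k^\perp$ and is determined on $L_k$ by (3.2). So this set has exactly one element, and $s_j(E)=0$ for $j\ge r_k$.

If the procedure ends with $r_{k+1}=d$, then $\Omega_{d-1}=\mathcal S(\mathcal W_k)\ne\varnothing$. By (3.2), every superoptimal solution $Q$ satisfies
$$
Qf_1=(\Phi f-\Gamma f)_1,\qquad Q^*(\Gamma f)_1=(\Phi^*\Gamma f-\mathcal W_kf)_1,\qquad f\in\mathcal E_k. \tag{3.8}
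$$
By (3.4), the vectors $f_1(\zeta)$ span $\mathbb C^{n_1}$ if $d=n_1$, and the vectors $(\Gamma f)_1(\zeta)$ span $\mathbb C^{m_1}$ if $d=m_1$. In either case (3.8) determines $Q$. ∎

## 4. Perturbations supported on small sets

In this section and the next, $\Phi_{12},\Phi_{21},\Phi_{22}$ are fixed. Passing to the transpose if necessary, we assume that $\nu=\|\Phi_{\rm c}\|_\infty$. Adding $\kappa$ to $\Phi_{11}$ adds $\operatorname{diag}(H_\kappa,0)$ to $\Gamma$, and we denote this operator by $H_\kappa$ as well. The four block operators obtained in this way form an affine space $\mathcal X$, which we endow with the operator norm. Objects attached to a sequence $\Gamma^i$ carry the superscript $i$, and we put $\mathcal E_{-1}=\{0\}$.

Under a small perturbation we can control $\Pi_k$ only in measure, which is not enough to control $e_k$. We therefore look at points where $\sigma_k$ is close to its supremum over a suitable open set. If there were no spectral gap at such a point, a compact perturbation supported on a short arc would increase $\sigma_k$ by a fixed amount without leaving the set.

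The first lemma is a form of an estimate of Axler, Berg, Jewell and Shields [ABJS]; see also [L].

**Lemma 4.1.** *Let $K:\mathcal H\to\mathcal H_-$ be compact, with $\|K\|<2\varepsilon$. There is $\gamma>0$ such that $\|K+H_\kappa\|<2\varepsilon$ whenever $\|\kappa\|_\infty\le\varepsilon$ and $\kappa$ vanishes outside a set of measure at most $\gamma$.*

**Proof.** If $\|\kappa_i\|_\infty\le\varepsilon$ and $\kappa_i\to0$ in measure, then $K_i=H_{\kappa_i}$ and $K_i^*$ tend to zero strongly. For orthogonal projections $p,q$ of finite rank it follows that $\|K_i-(I-q)K_i(I-p)\|\to0$. Hence
$$
\limsup\|K+K_i\|\le\max\{\|K\|,\varepsilon\}+\|K-qKp\|,
$$
and the last term can be made arbitrarily small. ∎

Next we construct perturbations that do not disturb the earlier steps.

**Lemma 4.2.** *Suppose that the procedure reaches step $k$. There are an inner $n_1\times(n_1-r_k)$ function $\Theta$ and an inner $m_1\times1$ function $\beta$ with the following properties.*

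(a) *For $x\in\mathbb C^n$, the number $|\Theta^t(\zeta)x_1|$ is the distance from $x_1$ to $\{\ell_1:\ell\in L_k(\zeta)\}$.*

(b) *Let $\kappa=\phi\beta\theta^t$, where $\theta$ is a column of $\Theta$ and $\phi$ is a continuous scalar function. If $k\ge1$, assume that $\sigma_k+\|\phi\|_\infty<\sigma_{k-1}$. Then $H_\kappa$ is compact, and the procedure for $\Gamma+H_\kappa$ reaches step $k$ with the same weights $\mathcal W_k(s)$ as for $\Gamma$.*

**Proof.** Consider the shift-invariant subspace of those $h\in H^2(\mathbb C^{n_1})$ for which $h^tf_1=0$ for all $f\in\mathcal E_{k-1}$. These equations have analytic coefficients and rank $r_k$. By Cramer's rule they have $n_1-r_k$ bounded analytic solutions that are pointwise independent. The Beurling–Lax theorem represents the subspace as $\Theta H^2(\mathbb C^{n_1-r_k})$, and (a) follows.

The functions $\overline{(\Gamma f)_1}$ are also analytic, and $r_k<m_1$. So the same argument gives an inner column $\beta$ that is pointwise orthogonal to $(\Gamma f)_1$ for all $f\in\mathcal E_{k-1}$.

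In (b) the operator $H_\kappa$ is compact, since $\kappa$ has entries in the algebra $H^\infty+C$. For $k=0$ there is nothing more to prove. Let $k\ge1$, $E\in\mathcal S(\mathcal W_k)$ and $E'=E+\operatorname{diag}(\kappa,0)$. The added term vanishes on $L_k$, and its range is orthogonal to $EL_k$. By (3.7), $E$ maps $L_k^\perp$ into $(EL_k)^\perp$, and it does so with norm at most $\sigma_k$. Hence $E'=E$ on $L_k$ and
$$
E'^*E'=A_k+B',\qquad 0\le B'\le(\sigma_k+\|\phi\|_\infty)^2(I-\Pi_k).
$$

Let $j<k$. Then $E'^*E'\le\mathcal W_j$. Since $\sigma_0>\dots>\sigma_{k-1}>\sigma_k+\|\phi\|_\infty$, both $\mathcal W_j-E^*E$ and $\mathcal W_j-E'^*E'$ have kernel $L_{j+1}$. By (3.2), the operator associated with $\mathcal W_j$ and $\Gamma+H_\kappa$ has kernel $\mathcal E_j$. It is nonnegative, and it is Fredholm because it is a compact perturbation of $T_j$. As $\mathcal E_j$ contains a function with $(I-\Pi_j)f\ne0$, the weights $\mathcal W_j(s)$ with $s<\sigma_j$ are not admissible for $\Gamma+H_\kappa$. By induction on $j$, the first $k$ steps for the two operators coincide. ∎

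**Definition.** Every nonempty open set $U\subset\mathcal X$ is called *$0$-stable*. For $k\ge1$ such a set is *$k$-stable* if steps $0,\dots,k-1$ are regular throughout $U$ and the following conditions hold on $U$.

1. For $j<k$, the number $r_{j+1}$ is constant, $\sigma_j$ is continuous, and $\Pi_{j+1}$ is continuous in measure.
2. The orthogonal projection onto $\mathcal E_{k-1}$ is norm continuous.
3. There is one $c>0$ such that $(T_{k-1}f,f)\ge c\operatorname{dist}(f,\mathcal E_{k-1})^2$ for all $\Gamma\in U$ and $f\in\mathcal H$.

Let $U$ be $k$-stable, with $r_k<d$. For fixed $s$ the operator $T_k(s)$ is strongly continuous on $U$. The inequality $\sigma_k>s$ means that $(T_k(s)f,f)<0$ for some $f$. Hence $\sigma_k$ is lower semicontinuous on $U$.

**Lemma 4.3.** *Let $U$ be $k$-stable, $r_k<d$, and suppose that $\sigma_k>\nu$ at some $\Gamma^0\in U$. Then there is a nonempty open set $V\subset U$ on which $\sigma_k>\nu$ and which has the following property:*

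$(*)$ *if $\Gamma^i\to\Gamma$ in $V$, $f^i\to0$ weakly in $\mathcal H$, and $(T_k^if^i,f^i)\to0$, then $\|f^i\|\to0$.*

**Proof.** Let $\mathcal B$ be the open set of all operators $\Gamma^0+H+K$, where $H$ and $K$ are of the form $H_\kappa$, both have norm less than $2\varepsilon$, and $K$ is compact. We choose $\varepsilon>0$ and $a>\nu$ so that $\mathcal B\subset U$ and, throughout $\mathcal B$,
$$
\sigma_k>a,\qquad \sigma_k+\varepsilon<\sigma_{k-1}\quad(\text{if }k\ge1).
$$
This is possible by lower semicontinuity and by condition 3, which gives $\sigma_k^2\le\sigma_{k-1}^2-c$ as in (3.5). Put
$$
M=\sup_{\mathcal B}\sigma_k^2,\qquad b=1+\frac a{\sqrt{a^2-\nu^2}},\qquad \eta=\frac{\varepsilon^2}{2n_1b^2}.
$$
The set $V=\{\Gamma\in\mathcal B:\sigma_k^2>M-\eta\}$ is open and nonempty.

Suppose that $(*)$ fails. We may assume that $\|f^i\|=1$. Write $\Gamma=\Gamma^0+H+K$, and take $\gamma$ from Lemma 4.1 for this $K$. Choose $E^i\in\mathcal S(\mathcal W_k^i)$ and put $D^i=\mathcal W^i_k-E^{i*}E^i$.

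*Step 1: localization.* Take a finite continuous partition of unity whose members are supported on arcs of measure at most $\gamma/2$. For one member $\chi$, the norms $\|\chi f^i\|$ are bounded away from zero along a subsequence. The operators $\mathbb P_\pm\chi\mathbb P_\mp$ are compact, and both $f^i$ and $\Gamma^if^i$ tend to zero weakly. Hence $\|\mathbb P^+\chi f^i-\chi f^i\|\to0$. Also, by (3.1), $\|D^{i\,1/2}\chi f^i\|\to0$ and
$$
\mathbb P_+(E^i\chi f^i)_1=\mathbb P_+\chi\,\mathbb P_+(E^if^i)_1+\mathbb P_+\chi(\Gamma^if^i)_1\to0 .
$$
So we may replace $f^i$ by the normalized functions $\mathbb P^+\chi f^i$. After this there is a continuous function $\psi$, with $0\le\psi\le1$ and with support of measure at most $\gamma$, such that $\|(1-\psi)f^i\|\to0$.

*Step 2: the numbers $p_i=\|(I-\Pi_k^i)f^i\|$ stay away from zero.* For $k=0$ they equal 1. For $k\ge1$,
$$
(T^i_{k-1}f^i,f^i)=(T^i_kf^i,f^i)+\big((\sigma^i_{k-1})^2-(\sigma^i_k)^2\big)p_i^2 .
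$$
By conditions 2 and 3, the left-hand side is at least $c-o(1)$.

*Step 3: a pointwise estimate.* We omit the index $i$ for the moment. By Lemma 4.2(a), each $x\in\mathbb C^n$ can be written as
$$
x=\ell+(\rho\oplus0)+(0\oplus\xi),\qquad \ell\in L_k(\zeta),\quad |\rho|=|\Theta^tx_1|.
$$
The matrix $D$ vanishes on $L_k$, and so $D\le\sigma_k^2I$. Since $\mathcal W_k\ge\sigma_k^2I$ and $\|\Phi_{\rm c}\|_\infty=\nu$, we have
$$
\sqrt{\sigma_k^2-\nu^2}\,|\xi|\le|D^{1/2}(0\oplus\xi)|\le|D^{1/2}x|+\sigma_k|\rho|.
$$
Therefore
$$
|(I-\Pi_k)x|\le|\rho|+|\xi|\le b|\Theta^tx_1|+(a^2-\nu^2)^{-1/2}|D^{1/2}x| .
$$
Applying this to $f^i$ and using (3.1), we get $p_i\le b\|(\Theta^i)^tf^i_1\|+o(1)$. Hence $\Theta^i$ has a column $\theta^i$ such that
$$
\varepsilon^2\|\psi(\theta^i)^tf^i_1\|^2\ge2\eta p_i^2-o(1). \tag{4.1}
$$

*Step 4: the perturbation.* Put $\kappa=\varepsilon\bar z^N\psi\beta^i(\theta^i)^t$. By Lemma 4.1, for all large $i$ and all $N$,
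$$
\Gamma^i+H_\kappa=\Gamma^0+(H+\Gamma^i-\Gamma)+(K+H_\kappa)\in\mathcal B .
$$
By Lemma 4.2(b) and the definition of $M$, the weight $\mathcal W_k^i(\sqrt M)$ is admissible for this operator. Thus
$$
\|\Gamma^if^i+H_\kappa f^i\|^2\le(\mathcal W^i_kf^i,f^i)+\eta p_i^2 .
$$
Fix $i$ and let $N\to\infty$. The vectors $H_\kappa f^i$ tend to zero weakly, and their norms tend to $\varepsilon\|\psi(\theta^i)^tf^i_1\|$. Consequently
$$
\varepsilon^2\|\psi(\theta^i)^tf^i_1\|^2\le(T^i_kf^i,f^i)+\eta p_i^2 .
$$
Together with (4.1) this gives $p_i\to0$, which contradicts Step 2. ∎

## 5. Generic uniqueness

In this section we show that property $(*)$ carries stability over to the next step, and we deduce Theorem 2.2.

**Lemma 5.1.** *The set $V$ of Lemma 4.3 contains a $(k+1)$-stable set.*

**Proof.** Applied to constant sequences $\Gamma^i$, property $(*)$ shows that $T_k$ is Fredholm. So step $k$ is regular on $V$.

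Let $\Gamma^i\to\Gamma$ in $V$, and pass to a subsequence along which $\sigma_k^i\to s$. Then $s\ge\sigma_k$ and $T^i_k\to T_k(s)$ strongly. Suppose that $\|f^i\|=1$ and $(T^i_kf^i,f^i)\to0$, and let $f$ be the weak limit of a subsequence. Then $T^i_kf^i\to0$, and so $T_k(s)f=0$. Hence $T^i_k(f^i-f)\to0$, and $(*)$ gives
$$
\|f^i-f\|\to0. \tag{5.1}
$$

We apply this first to unit vectors $f^i\in\mathcal E^i_k\ominus\mathcal E^i_{k-1}$. Their limit is a unit vector orthogonal to $\mathcal E_{k-1}$, and
$$
0=(T_kf,f)+(s^2-\sigma_k^2)\|(I-\Pi_k)f\|^2 .
$$
If $s>\sigma_k$, then $T_kf=0$ and $\Pi_kf=f$. This forces $f\in\mathcal E_{k-1}$, which is impossible. Hence $s=\sigma_k$, and $\sigma_k$ is continuous on $V$.

By (5.1), orthonormal bases of $\mathcal E_k^i$ have subsequences converging to orthonormal systems in $\mathcal E_k$. So $\dim\mathcal E_k$ is upper semicontinuous. We restrict ourselves to the open subset of $V$ where it takes its least value. There the projection onto $\mathcal E_k$ is norm continuous.

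Unit vectors $f^i\perp\mathcal E^i_k$ cannot now satisfy $(T^i_kf^i,f^i)\to0$, since their limit would both belong to $\mathcal E_k$ and be orthogonal to it. Hence condition 3 holds for $T_k$ in a neighborhood of each point. We pass to one such neighborhood.

Finally, $\mathcal E_k$ contains $r_{k+1}$ functions that are pointwise independent almost everywhere, because their first components are analytic. Their projections onto $\mathcal E^i_k$ converge to them in $L^2$, and hence in measure. Therefore $r_{k+1}$ is lower semicontinuous. On the open set where it takes its greatest value, these projected functions span $L^i_{k+1}$ for large $i$, and so $\Pi_{k+1}$ is continuous in measure. This set is $(k+1)$-stable. ∎

**Proof of Theorem 2.2.** Let $\mathcal O$ be the interior of the set of those $\Gamma\in\mathcal X$ for which every step with $\sigma_k>\nu$ is regular. Any nonempty open set is $0$-stable. Suppose that we have found a $k$-stable subset $U$ of it. If $r_k=d$, or if $\sigma_k\le\nu$ throughout $U$, then $U\subset\mathcal O$. Otherwise Lemmas 4.3 and 5.1 give a $(k+1)$-stable subset of $U$. Since $r_k\ge k$, this can be repeated at most $d$ times. Hence $\mathcal O$ is dense.

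By Nehari's theorem the map $\Phi_{11}\mapsto\Gamma$ is continuous and open. So the preimage $\mathcal G$ of $\mathcal O$ is open and dense. If $\Phi_{11}\in\mathcal G$ and the procedure breaks down at step $k$, then $t_{r_k}=\sigma_k\in(0,\nu]$. This case is excluded by the hypothesis, and it remains to apply Theorem 2.1. ∎

## 6. Superoptimal solutions in the Hölder classes

In this section $\Phi\in\Lambda_\alpha$. We treat $T_k$ as a singular integral operator, for which (3.3) is the condition of ellipticity. Recall that $\Lambda_\alpha$ is invariant under $\mathbb P_\pm$ and is an inverse-closed Banach subalgebra of the continuous functions.

Call an operator *smoothing* if it is a finite sum of products of the projections $\mathbb P_\pm$ and multiplications by $\Lambda_\alpha$ functions, where each product contains a commutator $[\mathbb P_+,b]$ with $b\in\Lambda_\alpha$.

**Lemma 6.1.** *If $K$ is smoothing, $f\in L^p$ for some $p>1$, and $f=Kf$, then $f\in\Lambda_\alpha$.*

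**Proof.** Let $\Delta_N$ be the usual dyadic Littlewood–Paley operators, with spectra in $2^{N-1}<|j|<2^{N+1}$. Choose trigonometric polynomials $b_N$ of degree at most $2^{N-1}$ with $\|b-b_N\|_\infty=O(2^{-N\alpha})$. Then $\Delta_N[\mathbb P_+,b_N]=0$. Since $[\mathbb P_+,b]=\mathbb P_+b\mathbb P_--\mathbb P_-b\mathbb P_+$, we obtain
$$
\|\Delta_N[\mathbb P_+,b]f\|_p\le\operatorname{const}\cdot2^{-N\alpha}(\|\mathbb P_+f\|_p+\|\mathbb P_-f\|_p),\qquad 1<p\le\infty .
$$
By Nikolskii's inequality, the commutator therefore maps

- $L^p$ into $L^q$, if $1<p\le q<\infty$ and $1/p-1/q<\alpha$;
- $L^p$ into $\Lambda_{\alpha-1/p}$, if $1<p<\infty$ and $\alpha p>1$;
- $\Lambda_\lambda$ into $\Lambda_\alpha$, if $0<\lambda\le\alpha$.

The other factors preserve all these spaces, so $K$ has the same properties. It remains to iterate the equation $f=Kf$ finitely many times. ∎

**Lemma 6.2.** *Suppose that step $k$ is regular and $\mathcal W_k\in\Lambda_\alpha$. Let $F$ be a matrix function whose columns form a basis of $\mathcal E_k$. Then $F\in\Lambda_\alpha$, $\operatorname{rank}F(\tau)=r_{k+1}$ for every $\tau\in\mathbb T$, and $\Pi_{k+1}\in\Lambda_\alpha$.*

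**Proof.** On $L^p(\mathbb C^n)$, $1<p<\infty$, consider
$$
S=\mathbb P^+(\mathcal W_k-\Phi^*\mathbb P^-\Phi)\mathbb P^++I-\mathbb P^+ .
$$
Modulo smoothing operators, $\mathbb P_\pm$ commute with $\Phi$, $\Phi^*$ and $\mathcal W_k$. Hence $S$ differs by a smoothing operator from $a_+\mathbb P_++a_-\mathbb P_-$, where
$$
a_+=\mathcal W_k-\Phi_{\rm r}^*\Phi_{\rm r},\qquad a_-=\operatorname{diag}\big(I,(\mathcal W_k)_{22}-\Phi_{\rm c}^*\Phi_{\rm c}\big).
$$
By (3.3), $a_\pm^{-1}\in\Lambda_\alpha$. Thus $(a_+^{-1}\mathbb P_++a_-^{-1}\mathbb P_-)S=I-K$ with $K$ smoothing. By Lemma 6.1, every $L^p$ solution of $Sf=0$ lies in $\Lambda_\alpha$. In particular $F\in\Lambda_\alpha$.

Suppose that $f\in\mathcal E_k$ and $f(\tau)=0$, and put $h=f/(z-\tau)$. Then $h\in L^p$ for some $p>1$. Let $E\in\mathcal S(\mathcal W_k)$. By (3.2), $E^*Eh=\mathcal W_kh$ and $Eh=\Gamma f/(z-\tau)$. Since $z-\tau$ is outer, Smirnov's theorem gives $h_1\in H^p$ and $(Eh)_1\in H^p_-$. Therefore
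$$
\mathbb P^-\Phi h=Eh,\qquad \mathbb P^+\Phi^*Eh=\mathbb P^+E^*Eh=\mathbb P^+\mathcal W_kh,
$$
that is, $Sh=0$. Hence $h\in\Lambda_\alpha$ and $h\in\mathcal E_k$.

Let $Y$ be the orthogonal projection onto $(\operatorname{Ker}F(\tau))^\perp$. The columns of $F(I-Y)$ vanish at $\tau$. By what we have just proved, $F(I-Y)=(z-\tau)FZ$ for a constant matrix $Z$. Thus
$$
F\,(I-(z-\tau)Z)=FY .
$$
The second factor on the left is invertible outside a finite set. Hence $r_{k+1}\le\operatorname{rank}Y=\operatorname{rank}F(\tau)$. The opposite inequality follows from the continuity of $F$.

Since $FF^*$ has constant rank, its nonzero eigenvalues are bounded away from zero. So $\Pi_{k+1}$ is given by a Riesz integral of the resolvent of $FF^*$, and it belongs to $\Lambda_\alpha$. ∎

**Proof of Theorem 2.4.** If $\Gamma=0$, then $Q=\Phi_{11}$. Otherwise Lemma 6.2 applies by induction to every regular step. Let $k$ be the last of them, let $F$ be as in the lemma, and put $G=\mathbb P^-\Phi F\in\Lambda_\alpha$.

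If $r_{k+1}<d$, then $\sigma_{k+1}=0$. The superoptimal error satisfies $EF=G$ and $E(I-\Pi_{k+1})=0$, whence
$$
E=GF^*(FF^*+I-\Pi_{k+1})^{-1}\in\Lambda_\alpha .
$$

Let $r_{k+1}=d$. By (3.4) and continuity, the upper blocks $F_1$ and $G_1$ have rank $d$ at every point of $\mathbb T$. If $d=n_1$, then $F_1$ has the right inverse $F_1^*(F_1F_1^*)^{-1}\in\Lambda_\alpha$, and the first equation in (3.8) shows that $Q\in\Lambda_\alpha$. If $d=m_1$, we use $G_1$ and the second equation in the same way. ∎

## 7. The last superoptimal singular value

In this section we prove Theorem 2.5. The argument is the one step extension method of [AAK1-2], and we use the following theorem of Davis, Kahan and Weinberger [DKW]. For a contraction $A$ put $D_A=(I-A^*A)^{1/2}$.

*Suppose that $(A\ \ B)$ and $\binom A{B'}$ are contractions. Write $B=D_{A^*}Y$ and $B'=ZD_A$, where $Y$ and $Z^*$ are contractions with ranges in the closures of the ranges of $D_{A^*}$ and $D_A$. Then $\begin{pmatrix}A&B\\B'&X\end{pmatrix}$ is a contraction if and only if $X=-ZA^*Y+D_{Z^*}VD_Y$ for a contraction $V$.*

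**Proof of Theorem 2.5.** By (3.6) and the hypothesis, $\Omega_{d-1}=\mathcal S(\mathcal W_k)\ne\varnothing$.

Since $\mathcal W_k\ge\sigma_k^2I$, we can write $\mathcal W_k=G^*G$, where $G$ is block lower triangular, $G^{\pm1}\in L^\infty$ and $G_{11}^{\pm1}\in H^\infty$. To do this, apply the block Cholesky factorization and take a spectral factor of the Schur complement of $(\mathcal W_k)_{22}$. Then $G\mathcal H=\mathcal H$, and $E\mapsto EG^{-1}$ maps $\mathcal S(\mathcal W_k)$ onto the set of contractive symbols of $\Gamma G^{-1}$. This substitution leaves $\delta_*$ unchanged and alters the argument of $\delta$ by the invertible matrix $G_{11}(0)$. So we may assume that $\mathcal W_k=I$.

Suppose that $E\pm\operatorname{diag}(Q,0)$ are contractive symbols and $Q\neq0$. Write $Q=z^NQ'$ with $Q'(0)\ne0$. The parallelogram identity gives
$$
\|f\|^2-\|\Gamma f\|^2\ge\|Qf_1\|^2\ge|Q'(0)f_1(0)|^2,
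$$
$$
\|g\|^2-\|\Gamma^*g\|^2\ge\|Q^*g_1\|^2\ge|Q'(0)^*\hat g_1(-1)|^2 .
$$
Hence neither $\delta$ nor $\delta_*$ vanishes identically.

Conversely, let $q$ be a constant $m_1\times n_1$ matrix. Compress multiplication by $\Phi-\operatorname{diag}(q,0)$ to an operator from $\mathcal H=z\mathcal H\oplus\mathbb C^{n_1}$ to $z\mathcal H_-=\mathcal H_-\oplus\mathbb C^{m_1}$. Its first row is $\Gamma$, its first column is $z\Gamma\bar z$, and its corner is $X=\hat\Phi_{11}(0)-q$. By Theorem 3.1 applied to $\bar z(\Phi-\operatorname{diag}(q,0))$, this operator is a contraction if and only if some $Q$ with $Q(0)=q$ has a contractive error.

In the notation above, for $h\in z\mathcal H$ and $x\in\mathbb C^{n_1}$,
$$
\|h+x\|^2-\|\Gamma(h+x)\|^2=\|D_Ah-A^*Yx\|^2+|D_Yx|^2 .
$$
The vector $A^*Yx$ lies in the closure of the range of $D_A$. Therefore $\delta(x)=|D_Yx|^2$, and in the same way $\delta_*(y)=|D_{Z^*}y|^2$. If neither form vanishes identically, more than one value of $q$ is possible, and so the solution is not unique. ∎

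## 8. Examples

The first example shows that Corollary 2.3 does not follow from the theorem of [PT1].

**Example 8.1.** Let $B$ be an infinite Blaschke product with $B(0)=0$, and consider Nehari's problem near
$$
\Phi_0=\begin{pmatrix}10\bar z&0\\ \bar B&\bar B^2\end{pmatrix}.
$$
*No function sufficiently close to $\Phi_0$ in $L^\infty$ satisfies (1.2).*

Suppose that there are functions $\Phi$ satisfying (1.2) with $\varepsilon=\|\Phi-\Phi_0\|_\infty\to0$, and let $E=\Phi-Q$ be the superoptimal error. We have $10-\varepsilon\le t_0\le12$. The analytic function $zB^2\det(\Phi_0-Q)$ equals 10 at the origin. So $(t_0+\varepsilon)(t_1+\varepsilon)\ge10$, and $t_1>0$. Testing on the vectors $(h,Bh)$, $h\in H^2\ominus BH^2$, we see that $\|H_{\Phi_0}\|_{\rm e}\ge\sqrt2$. Now (1.2) gives $t_1>\sqrt2-\varepsilon$.

If $f=(\phi_1,\phi_2)$ is a unit vector with $\phi_1(0)=0$, then
$$
\|H_\Phi f\|\le\|\mathbb P_-\bar B(\phi_1+\bar B\phi_2)\|+\varepsilon\le\sqrt2+\varepsilon. \tag{8.1}
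$$
Hence $\mathcal E_0$ is one-dimensional. Write its generator as $hv$, where $h$ is a scalar outer function and $v=(v_1,v_2)$ is an inner column. Since $\mathcal E_1$ is larger than $\mathcal E_0$, it contains a unit vector $f$ with $\phi_1(0)=0$. For this vector
$$
\|H_\Phi f\|^2=t_1^2+(t_0^2-t_1^2)\|v^*f\|^2 .
$$
Comparison with (8.1) shows that $\|v^*f\|\to0$ and that the middle term in (8.1) tends to $\sqrt2$. Consequently
$$
\|\phi_2-B\phi_1\|\to0,\qquad\|\mathbb P_+\bar B\phi_1\|\to0,\qquad\|\phi_1\|^2\to\tfrac12 .
$$
Thus $B|\phi_1|^2$ is within $o(1)$ in $L^1$ of $\phi_1\overline{\mathbb P_-\bar B\phi_1}\in zH^1$, and
$$
\|v^*f\|^2=\tfrac12+2\operatorname{Re}\int_{\mathbb T} v_1\bar v_2B|\phi_1|^2+o(1)\ge\tfrac12-\operatorname{dist}(\bar v_2,H^\infty)-o(1). \tag{8.2}
$$

It remains to estimate this distance. Put $Y=zE/t_0$ and $u=\bar h/h$. Then
$$
\lambda:=\operatorname{dist}(Y,H^\infty)\le\frac{\sqrt2+\varepsilon}{10-\varepsilon}<\frac17
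$$
for small $\varepsilon$. By (3.2) there is an inner column $w$ with $Yv=u\bar w$, and $Y^*Yv=v$. Hence $u=w^tYv$ and $v^*=\bar uw^tY$.

The first identity gives $\|H_u\|\le\lambda<1$, so the Toeplitz operator with symbol $u$ is bounded below by $(1-\lambda^2)^{1/2}$. Its adjoint is injective: if $\phi\in H^2$ and $\bar u\phi\in H^2_-$, then $h\phi\in H^1\cap\overline{zH^1}=\{0\}$. So this Toeplitz operator is invertible, and its adjoint has the same lower bound. This means that $\|H_{\bar u}\|\le\lambda$. The second identity now gives $\operatorname{dist}(v^*,H^\infty)\le2\lambda+\lambda^2<\frac13$. By (8.2), $\|v^*f\|$ does not tend to zero, a contradiction. ∎

It is remarked in the introduction of the preprint version of [PT1] that a superoptimal solution always exists by compactness. The next example shows that this requires a hypothesis. In particular, the assumption on the $t_j$ in Theorem 2.5 cannot be dropped.

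**Example 8.2.** Let $m_1=n_1=2$. On the upper and lower half circles respectively, let $\Phi$ be equal to
$$
\left(\begin{array}{cc|c}0&0&0\\0&0&0\\\hline1&0&0\\0&0&4\end{array}\right)\qquad\text{and}\qquad\left(\begin{array}{cc|c}0&0&2\\0&0&0\\\hline2&0&0\\0&0&0\end{array}\right).
$$
Take $Q=\operatorname{diag}(q,0)$, where $q$ is outer with modulus $\varepsilon$ on the upper half circle and $3$ on the lower one. The two largest singular values of the error are $4,\sqrt{1+\varepsilon^2}$ on the upper half and $4,1$ on the lower half. Hence $t_0=4$ and $t_1\le1$.

For an arbitrary $Q$ with first column $Q_1$, we have $s_1(E)\ge\min\{4,\sqrt{1+|Q_1|^2}\}$ on the upper half. So $t_1=1$, and this value can be attained only if $Q_1=0$ there, and hence everywhere. But then $s_1(E)\ge2$ on the lower half. Thus there is no superoptimal solution.

**Example 8.3.** Theorem 2.4 fails without regularity, even when the solution is unique. Let $q=\frac12\exp\frac{z+1}{z-1}$. Take $C^\infty$ functions $\chi,\psi$ with values in $[0,1]$ such that $\chi=0$ near the point 1, $\chi=1$ on the support of $\psi$, and $\psi=1$ on some arc. The two block problem with the $C^\infty$ symbol $\binom{\chi q}{\psi}$ has $t_0=1$, and this value is attained at $Q=q$. Any optimal $Q$ must equal $q$ on that arc. So the discontinuous function $q$ is the only solution.

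**Example 8.4.** For $\Phi=\operatorname{diag}(\varphi,1)$ with $d=1$ and $\|\varphi\|_\infty<1$, we have $t_0=\nu=1$, and every sufficiently small $Q$ is a superoptimal solution. So the restriction involving $\nu$ cannot be removed from Theorem 2.2. We do not know whether uniqueness is generic without this restriction when all four blocks are allowed to vary.
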